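# Bypass maps and rigid dividing sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of B. Cooper's theorem that the formal contact category of a surface maps to the modules over R. Zarev's arc algebra. The proof needs bordered sutured invariants to glue only up to an unspecified isomorphism. It applies to the free model of the contact category, on which Cooper builds his functor. His conjectural transfer of the functor to the strict model is shown to be false.

## 1. Introduction

The aim of this paper is to construct the functor in the main theorem of [Co] by elementary means, and to decide on which version of the formal contact category it exists.

### 1.1. The comparison problem

Contact topology and Heegaard Floer theory each attach a category to a surface $\Sigma$ with marked points $m\subset\partial\Sigma$.

On the contact side, the objects are dividing sets and the maps are generated by bypass moves. Trivial bypasses are identities, disjoint bypasses commute, and bypass triangles are exact. Cooper describes two dg categories with this presentation. In $\mathcal{K}o_+$ the two relations hold strictly. In $\widetilde{\mathcal{K}o}_+$ they hold up to freely adjoined homotopies. He builds his functor on the second [Co, §8.2], and passes to the first by conjecturing that the two are quasi-equivalent [Co, Conj. 3.18].

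On the Floer side, an arc parameterization $\mathcal Z$ of $\Sigma$ determines a dg algebra $\mathcal A(-\mathcal Z)$, and a dividing set $\gamma$ determines a module $\widehat{BSD}(\gamma)$ [Z1, Z2]. J. Etnyre, D. Vela-Vick and Zarev computed an exact triangle $\Delta$ for the disk with six marked points [EVVZ]. Cooper transports $\Delta$ to $\Sigma$ by the pairing theorem.

To check the relations in this way, one must compare the equivalences that the pairing theorem gives for different disks. That theorem does not say they are compatible, and the modules can have automorphisms, such as $1+\rho_{12}$ over the torus algebra. So a naturality theorem is needed, which [Co] leaves implicit. G. Guth and S. Kang proved naturality for bordered modules [GK], using the work of A. Juhász, D. Thurston and I. Zemke [JTZ]. For disks, K. Honda and Y. Tian constructed a functor on homotopy categories by explicit formulas [HT].

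### 1.2. Summary of main results

**Theorem A.** *Let $(\Sigma,m)$ be a compact oriented surface with boundary, with a positive even number of marked points on each boundary circle. Let $\mathcal Z$ be an arc parameterization of it. There is a dg functor*
$$F:\widetilde{\mathcal{K}o}_+(\Sigma,m)\to\mathcal A(-\mathcal Z)\text{-mod},\qquad F(\gamma)=\widehat{BSD}(\gamma).$$
*It carries each bypass triangle to an exact triangle isomorphic to $\widehat{BSDA}(\gamma^\circ)\boxtimes\Delta$, where $\gamma^\circ$ is the part of $\gamma$ outside the bypass.*

The idea is to slit the handles of $\Sigma$. On the slit surface the modules have no automorphisms but the identity, so no compatibility is left to check. A short topological argument shows that the position of the slits does not matter.

From Floer theory we use Zarev's gluing theorem and two Heegaard diagrams, with one generator and with none. We use no naturality theorem, no computation from [EVVZ], and no localization theory for dg categories. The argument takes more space than [Co, §8.2] because it proves the compatibility assumed there.

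We do not prove Cooper's further assertion that the functor descends to $\mathcal{K}o_+$, because it is false.

**Theorem B.** *No additive functor from $Ho(\mathcal{K}o_+(D^2,6))$ to the homotopy category of $\mathcal A(-\mathcal Z)$-modules sends every $\gamma$ to a module equivalent to $\widehat{BSD}(\gamma)$.*

Sections 2 and 3 reduce Theorem A to a statement about homotopy categories. Section 4 treats modules without automorphisms, and Section 5 proves Theorem A. Section 6 proves Theorem B and is not needed for Theorem A.

### 1.3. Attributions

The formula for the bypass maps is Cooper's. Lemma 2.2 is due to T. Dyckerhoff and M. Kapranov [DK], and Lemma 4.4 to [EVVZ]. Both are reproved here. Cooper remarks that the latter also follows from Morita invariance.

Using rigidity in place of naturality goes back to M. Khovanov [Kh], and appears in bordered Floer theory in [HL]. Covering a space of submanifolds by transversality conditions is borrowed from [GMTW]. Lemma 5.2 is modelled on stop removal [Sy]. Theorem B was suggested by T. Vogel's example of non-isotopic overtwisted disks [Vo].

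## 2. Algebraic constructions

This section shows that an exact triangle carries all the higher homotopies required of it. As in [Co, §8.2], everything is ungraded and defined over $\mathbb F_2$.

**Definition 2.1.** Let $X=X_1\oplus X_2\oplus X_3$, with indices modulo $3$. A *coherent triangle* is a series $\Theta=\sum_{r\ge1}t^r\Theta_r$ of endomorphisms, with $\Theta_r:X_i\to X_{i+r}$, such that
$$d\Theta+\Theta^2=t^3.$$

This is the same as a dg functor out of the category $\widetilde D$ of [DK] and [Co, §2.3], with $\Theta_r$ the image of the paths of length $r$. The first equations are
$$d\Theta_1=0,\qquad d\Theta_2=\Theta_1^2,\qquad d\Theta_3=1+\Theta_1\Theta_2+\Theta_2\Theta_1. \tag{2.1}$$

**Lemma 2.2.** *Three chain maps which form an exact triangle in the homotopy category of dg modules are the linear term of a coherent triangle.*

*Proof.* For the triangle $X_1\xrightarrow{f}X_2\to C(f)\to X_1$, let $\Theta_2$ consist of the inclusion $X_1\to C(f)$, the projection $C(f)\to X_2$ and the zero map $X_2\to X_1$. Put $\Theta_r=0$ for $r\geq 3$. On a contractible module, take $\Theta=t^3h$, where $dh=1$ and $h^2=0$.

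A general exact triangle $X'$ has a homotopy equivalence $a$ to a cone triangle $X$. After adding the cone of $1_{X'}$ to $X$, we may assume that $a$ is the inclusion of a summand with contractible complement. So there are a chain map $b$ and a homotopy $h$ with
$$ba=1,\qquad dh=1+ab,\qquad h^2=ha=bh=0.$$
The series $A=\Theta(1+h\Theta)^{-1}$ satisfies
$$dA=AabA+t^3(1+\Theta h)^{-1}(1+h\Theta)^{-1}.$$
Hence $bAa$ is a coherent triangle on $X'$. Its linear term differs from the given one by a boundary $dk$. Conjugating $d+bAa$ by $1+tk$ removes the difference. ∎

## 3. Formal contact categories

Here we recall the definitions from [Co, §3] and reduce Theorem A to homotopy categories.

### 3.1. Bypass moves

A *sutured surface* is a compact oriented surface without closed components, in which marked points divide each boundary circle into alternating positive and negative intervals. A *dividing set* is a multicurve ending at the marked points which divides the surface into positive and negative regions, extending the signs on the boundary.

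The *hexagon* $H$ is the disk with three positive intervals $v_1,v_2,v_3$. Let $\eta_i$ be the dividing set of three parallel arcs in which $v_i$ and $v_{i+1}$ share a positive region.

A *bypass move* $\theta:\gamma\to\gamma'$ is given by an embedded hexagon in which $\gamma$ equals $\eta_1$, and it replaces $\eta_1$ by $\eta_2$. Its *equator* is an arc crossing the three strands of $\eta_1$. Rotating the hexagon gives the *bypass triangle* $\gamma\to\gamma'\to\gamma''\to\gamma$.

The move is *trivial* if an arc of $\gamma$ caps off two adjacent marked points of the hexagon and closes up a circle in $\gamma''$. Then $\gamma'$ is isotopic to $\gamma$ within a neighborhood of the hexagon and the cap.

### 3.2. The two categories

**Definition 3.1.** The linear category $\text{Pre-}\mathcal{K}o_+(\Sigma,m)$ has isotopy classes of dividing sets as objects. Its maps are generated by isotopy classes of bypass moves, subject to two relations.

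1. A trivial move equals $1$.
2. Two moves with disjoint equators commute.

To form $\mathcal{K}o_+$, take a cofibrant replacement $Q\to\text{Pre-}\mathcal{K}o_+$, which is a surjective quasi-isomorphism. Freely extend each bypass triangle to a coherent triangle, making it exact, and take the pretriangulated hull.

To form $\widetilde{\mathcal{K}o}_+$, do the same with $Q$ replaced by the following free dg category. It has a cycle for each class of bypass move. For each instance of (2) it has a homotopy between the two sides. For each instance of (1) it has Drinfeld's cells $h,h',k$, with
$$dh=dh'=\theta+1,\qquad dk=h'\theta+\theta h.$$

**Remark 3.2.** We fix the boundary signs to be those of $\mathcal Z$, as the definition of $\widehat{BSD}(\gamma)$ requires. Any other sign pattern spans a separate summand, which is identified with this one by rotating boundary circles through one marked point.

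**Proposition 3.3.** *A functor from $\text{Pre-}\mathcal{K}o_+$ to the homotopy category of dg modules which makes all bypass triangles exact lifts to a dg functor on $\widetilde{\mathcal{K}o}_+$.*

*Proof.* Choose chain maps representing the bypass moves and homotopies for the relations. For Drinfeld's cells take $h'=h$ and $k=h^2$. Lemma 2.2 supplies the coherent triangles. Finally, send each twisted complex to its total module. ∎

## 4. Elementary properties of the Floer modules

This section constructs the bypass maps between modules without automorphisms and shows that disjoint ones commute.

### 4.1. Gluing

A parameterization of a sutured surface $S$ is a system of disjoint arcs, ending on positive intervals, which cuts $S$ into disks containing one negative interval each. Choose one for each $S$, and let $\mathcal D(S)$ be the derived category of its arc algebra.

Write $[\gamma]=\widehat{BSD}(\gamma)$ for the module of the cap $S\times[0,1]$ with sutures $\gamma$ on top. For an admissible Heegaard diagram it is a finite iterated cone of projective modules. So maps out of it in $\mathcal D(S)$ are homotopy classes of chain maps.

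An *insertion* $\delta:S'\to S$ is an embedding of $S'$ in the interior of $S$, together with a dividing set on the complement. It carries a dividing set $\gamma$ on $S'$ to one, $\delta\gamma$, on $S$. It also makes $S\times[0,1]$ a sutured cobordism from $S'$ to $S$, whose bimodule defines a functor $\Phi_\delta=\widehat{BSDA}(\delta)\boxtimes-$.

**Theorem 4.1** (Zarev [Z1, Thms. 1 and 2]). *The exact functor $\Phi_\delta:\mathcal D(S')\to\mathcal D(S)$ depends, up to isomorphism, only on the isotopy class of $\delta$. There are isomorphisms*
$$\Phi_{\epsilon\delta}\cong\Phi_\epsilon\Phi_\delta,\qquad \Phi_{\mathrm{id}}\cong 1,\qquad \Phi_\delta[\gamma]\cong[\delta\gamma].$$
*In particular, diffeomorphisms and changes of parameterization induce equivalences.*

No compatibility between these isomorphisms is assumed.

For a subset $C$ of the parameterizing arcs, the *elementary dividing set* $\mathfrak z_C$ has as its positive region a neighborhood of $C$ and the positive intervals [Z2]. Its cap has the following Heegaard diagram. Take $S$ with the parameterizing arcs as $\alpha$-arcs. For each arc outside $C$, close up its cocore through a new handle to form a $\beta$-circle. There is one generator and no differential, so
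$$[\mathfrak z_C]=\mathcal A\,I_C, \tag{4.1}$$
where $I_C$ is the idempotent of $C$.

### 4.2. Rigid dividing sets

Call $\gamma$ *rigid* if the only automorphism of $[\gamma]$ is the identity. Then any object isomorphic to $[\gamma]$ is isomorphic to it in exactly one way. The next two lemmas give examples.

**Lemma 4.2.** *If $\gamma$ contains a contractible circle, then $[\gamma]=0$.*

*Proof.* Join an innermost such circle by a path to an adjacent component of $\gamma$. By Theorem 4.1 we may restrict to a neighborhood of the path and the disk bounded by the circle. There $\gamma$ is an arc and a circle in $(D^2,2)$. The cap is a ball with $\chi(R_+)\neq\chi(R_-)$. Its Heegaard diagram has no $\alpha$-arcs and unequal numbers of $\alpha$- and $\beta$-circles, so it has no generators. ∎

**Lemma 4.3.** *If $\gamma$ has no closed components and its positive regions are disks, then $\operatorname{End}[\gamma]=\mathbb F_2$.*

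*Proof.* In each positive region choose arcs joining its positive intervals into a tree. Call the resulting system $C$. Cutting along $C$ leaves copies of the negative regions, and these are sutured surfaces. Adding parameterizations of them extends $C$ to a parameterization of $S$ for which $\gamma=\mathfrak z_C$.

By (4.1) it suffices to show that $I_C\mathcal AI_C$ is spanned by $I_C$. A strand diagram in it starts at one end of each arc of $C$ and finishes at one end of each. The $1$-chain covered by its strands can therefore be closed up along $C$ to a cycle in the graph formed by $C$ and the positive intervals. This graph is a forest, so the chain is zero. All strands move in the same direction, so none moves. ∎

### 4.3. Bypass maps

The basic triangle can be obtained from the symmetry of the hexagon.

**Lemma 4.4.** *For each $i$, $\operatorname{Hom}([\eta_{i+1}],[\eta_i])=0$ and there is a unique nonzero map $\phi_i:[\eta_i]\to[\eta_{i+1}]$. The three maps $\phi_i$ form an exact triangle $\Delta$.*

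*Proof.* Parameterize $H$ by two arcs so that $\eta_1$ and $\eta_2$ are elementary. The algebra has zero differential and is spanned by four idempotents and one chord $\rho$. With the orientation conventions of [Co, §8.2], $\rho$ maps $[\eta_1]$ to $[\eta_2]$. This gives the first statement for $i=1$. Rotation of $H$ is an autoequivalence, which gives it for all $i$.

Since $\operatorname{Hom}([\eta_1],[\eta_3])=0$, the map $\phi_2$ factors through some $g:C(\phi_1)\to[\eta_3]$. Apply $\operatorname{Hom}([\mathfrak z_C],-)$ to $g$. For $\mathfrak z_C=\eta_2$ we obtain an isomorphism of lines. For $\mathfrak z_C=\eta_1$ both sides vanish. They also vanish for the other two elementary dividing sets, which are invariant under rotation. So $g$ is a quasi-isomorphism.

The connecting map is nonzero, since otherwise $\phi_1$ would have a left inverse. Hence it is $\phi_3$. ∎

The triangle in [EVVZ] also has three nonzero maps, so it is $\Delta$.

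**Definition 4.5.** Let $\theta:\gamma\to\gamma'$ be a bypass move between rigid dividing sets, and let $\delta:H\to S$ be the insertion given by $\gamma$ outside the hexagon. Define
$$[\theta]:[\gamma]\cong\Phi_\delta[\eta_1]\xrightarrow{\Phi_\delta(\phi_1)}\Phi_\delta[\eta_2]\cong[\gamma'].$$

The outer isomorphisms are unique, so $[\theta]$ depends only on the isotopy class of $\theta$. For the same reason, $\Phi_\epsilon[\theta]=[\epsilon\theta]$ whenever the sources and targets of both moves are rigid.

**Lemma 4.6.** *If two disjoint bypass moves form a square of rigid dividing sets, then the square of bypass maps commutes.*

*Proof.* The square is the image, under an insertion, of the corresponding square on $H\sqcup H$. So it suffices to treat that surface. Its algebra is the tensor square of the algebra of $H$, and the four corners are elementary.

Each side of the square lies in a one-dimensional space, spanned by $\rho\otimes1$ or $1\otimes\rho$. It is nonzero, because its cone is indecomposable by Lemma 4.3. Both composites therefore equal $\rho\otimes\rho$. ∎

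## 5. Comparison to the bordered sutured category

In this section each dividing set on $\Sigma$ is made rigid by slitting the surface, and the results for different slits are glued together.

### 5.1. Slits

The parameterization builds $\Sigma$ from disks and bands $[0,1]\times[0,1]$. The cocores $\{t\}\times[0,1]$ end on negative intervals. Fix a thin collar of $\partial\Sigma$, and let $\mathcal X$ be the space of dividing sets which are radial in the collar.

Take the cocore at $t$ in every band, and shorten it at one end by removing a *gap* that lies in the collar. Call the resulting system of slits $K(t)$.

Choose distinct numbers $t_1,t_2,\ldots\in(0,1)$. Also choose vectors $n_1,n_2,\ldots$ of even nonnegative integers, with one entry for each band. Arrange that for each such vector $n$, the $t_i$ with $n_i=n$ are dense.

Say that $\gamma$ *fits* $i$ if it is transverse to $K_i=K(t_i)$ and meets the slits in the numbers of points listed by $n_i$. Such $\gamma$ form an open set $U_i\subset\mathcal X$. Sard's theorem gives:

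$(*)$ For each $\gamma$ and each open interval $J\subset(0,1)$, $\gamma$ fits some $i$ with $t_i\in J$.

For a finite set $T$ of indices, let $\Sigma_T$ be $\Sigma$ cut open along the $K_i$ with $i\in T$, with new marked points as prescribed by the $n_i$. If $\gamma$ fits every $i\in T$, cutting gives a dividing set $\gamma_T$ on $\Sigma_T$. Its isotopy class is locally constant in $\gamma$. When $T=\{i\}$ we write $\Sigma_i$ and $\gamma_i$.

**Lemma 5.1.** *Each $\gamma_i$ is rigid.*

*Proof.* The set $\gamma_i$ and its positive regions miss the gaps, and the gaps cut $\Sigma_i$ into disks. If $\gamma_i$ has a closed component, apply Lemma 4.2. Otherwise apply Lemma 4.3. ∎

### 5.2. Closing the slits

For $T\subset T'$, closing slits defines an insertion $\Sigma_{T'}\to\Sigma_T$, which we call a *zip*. It is a composite of *folds*. A fold $z$ joins two adjacent marked points $x,y$ on a boundary circle that has at least four.

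Let $w$ be the marked point after $y$. The fold has a right inverse $u$, the insertion which moves the strand ending at $w$ to $x$ and adds a small arc from $y$ to $w$. Hence every zip has a right inverse.

**Lemma 5.2.** *Let $z$ be a composite of folds, and suppose $z\lambda$ is isotopic to $z\mu$. Then $\lambda$ and $\mu$ are joined by isotopies and bypass moves, taken in either direction, such that the third term of each bypass triangle acquires a contractible circle under $z$.*

*Proof.* Write $z=z'z_1$, where $z_1$ is a fold with right inverse $u$. Place a hexagon in the collar across the three strands of $\lambda$ ending at $x,y,w$. One of the other two terms of its triangle is $uz_1\lambda$. The remaining term has a small arc from $x$ to $y$, which $z_1$ closes into a circle. So $\lambda$ is joined to $uz_1\lambda$, and likewise $\mu$ to $uz_1\mu$.

By induction on the number of folds, $z_1\lambda$ and $z_1\mu$ are joined by a suitable chain for $z'$. Since $zu=z'$, applying $u$ gives a suitable chain for $z$. ∎

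Write $\Sigma_{\le j}=\Sigma_{\{1,\ldots,j\}}$. For each $j$, choose functors for the three zips
$$p_j:\mathcal D(\Sigma_{\le j})\to\mathcal D(\Sigma_{\le j-1}),\qquad q_j:\mathcal D(\Sigma_{\le j})\to\mathcal D(\Sigma_j),\qquad r_j:\mathcal D(\Sigma_j)\to\mathcal D(\Sigma).$$
Choose also any natural isomorphism $r_jq_j\cong p_1\cdots p_j$. For an object or map $X$ of $\mathcal D(\Sigma_{\le j})$ and $i\le j$, put
$$X_i=q_ip_{i+1}\cdots p_jX,\qquad \bar X=p_1\cdots p_jX.$$
Our choices give natural isomorphisms $r_iX_i\cong\bar X$.

For $\gamma\in U_i$, set $M_i(\gamma)=r_i[\gamma_i]$. This is isomorphic to $[\gamma]$. If $X_i\cong[\gamma_i]$, that isomorphism is unique by Lemma 5.1, so we obtain a specific isomorphism
$$\kappa_i(X):M_i(\gamma)\to\bar X.$$
If also $Y_i\cong[\gamma'_i]$, then naturality gives, for every $f:X\to Y$,
$$\bar f\,\kappa_i(X)=\kappa_i(Y)\,r_i(f_i). \tag{5.1}$$

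A *lift* of $\gamma_T$ is a dividing set on some $\Sigma_{\le j}$, with $j\geq\max T$, which zips to $\gamma_T$. Lifts exist because zips have right inverses. The next proposition is the key step.

**Proposition 5.3.** *Let $\gamma\in U_i\cap U_l$, let $\lambda$ be a lift of $\gamma_{\{i,l\}}$, and put $X=[\lambda]$. The isomorphism*
$$c_{li}(\gamma)=\kappa_l(X)^{-1}\kappa_i(X):M_i(\gamma)\to M_l(\gamma)$$
*is independent of $\lambda$ and locally constant in $\gamma$. On triple overlaps, $c_{kl}c_{li}=c_{ki}$. If the hexagon of $\theta:\gamma\to\gamma'$ misses $K_i\cup K_l$, then*
$$c_{li}(\gamma')\,r_i[\theta_i]=r_l[\theta_l]\,c_{li}(\gamma). \tag{5.2}$$

*Proof.* Suppose $f:X\to Y$ has $f_i$ and $f_l$ invertible. By rigidity these are the identities of $[\gamma_i]$ and $[\gamma_l]$. So by (5.1), $X$ and $Y$ give the same $c_{li}$.

Replacing $X$ by $p_jX$, when $j>i,l$, also changes nothing. We may therefore assume that two given lifts lie on the same surface. Join them by a chain as in Lemma 5.2. For each move in the chain, the triangle $\Phi_\delta(\Delta)$ provides a map $f$ between the two modules. By Lemma 4.2 the cones of $f_i$ and $f_l$ vanish. This proves independence of $\lambda$.

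It follows that $c_{li}(\gamma)$ depends only on the isotopy class of $\gamma_{\{i,l\}}$, so it is locally constant. For the cocycle identity, compute all three maps with one lift of $\gamma_{\{i,l,k\}}$.

For (5.2), apply a right inverse of the zip to the move $\theta_{\{i,l\}}$. This gives a bypass move between lifts. Let $\delta$ be its insertion and put $f=\Phi_\delta(\phi_1)$. By rigidity, $f_i=[\theta_i]$ and $f_l=[\theta_l]$. Now apply (5.1) for $i$ and for $l$. ∎

### 5.3. The functor

By $(*)$ the sets $U_i$ cover $\mathcal X$. Proposition 5.3 says that the $M_i$ and $c_{li}$ form a local system on $\mathcal X$ with values in $\mathcal D(\Sigma)$. A classical result rules out monodromy.

**Theorem 5.4** (Gramain [Gr]). *Let $S$ be a compact connected orientable surface with nonempty boundary. The space of properly embedded arcs with given ends has simply connected components. So does the space of unparameterized embedded circles which are not null-homotopic.*

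Consider a component of $\mathcal X$ whose members have no contractible circles. A loop in it cannot permute the curves. Indeed, arcs have fixed ends, and no essential circle is isotopic to its reverse, so each family of parallel circles keeps its linear order. Cutting along one curve at a time and using the isotopy extension fibration, we see that the component is simply connected. On every other component the local system is zero, by Lemma 4.2.

The local system is therefore constant on each isotopy class. Fix one module $F(\gamma)=\widehat{BSD}(\gamma)$ for each class. There are locally constant isomorphisms
$$\tau_i(\gamma):M_i(\gamma)\to F(\gamma),\qquad \tau_l\,c_{li}=\tau_i.$$

Call a bypass move *small* if its hexagon misses some $K_i$ which $\gamma$ fits. For a small move, put
$$F(\theta)=\tau_i(\gamma')\circ r_i[\theta_i]\circ\tau_i(\gamma)^{-1}.$$
By (5.2) this is independent of $i$. It is also locally constant on the space of small moves.

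Any two sets of sufficiently small diameter together miss $K(t)$ for all $t$ in some interval. So by $(*)$, shrinking its hexagon by an ambient isotopy makes any move small. Shrinking along a whole path shows that isotopic small moves are joined by a path of small moves. Thus $F(\theta)$ is defined for every isotopy class of bypass move.

**Relation (1).** Shrink the hexagon together with its cap so that both miss some $K_i$ which $\gamma$ fits. The isotopy from $\gamma'$ to $\gamma$ then stays in $U_i$, so $\tau_i(\gamma')=\tau_i(\gamma)$. The cone of $[\theta_i]$ vanishes by Lemma 4.2. Hence $[\theta_i]$ is an automorphism of $[\gamma_i]$, and so it is the identity. Therefore $F(\theta)=1$.

**Relation (2).** Shrink both hexagons so that they miss the same $K_i$, which $\gamma$ fits. Apply Lemma 4.6 on $\Sigma_i$, and then apply $r_i$.

**Triangles.** Use one small hexagon for all three moves. Let $\delta$ and $\delta_i$ be its insertions into $\Sigma$ and $\Sigma_i$. The image of the bypass triangle is isomorphic to
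$$r_i\Phi_{\delta_i}(\Delta)\cong\Phi_\delta(\Delta)=\widehat{BSDA}(\gamma^\circ)\boxtimes\Delta,$$
which is exact.

Proposition 3.3 now completes the proof of Theorem A. ∎

## 6. The strict category of the disk

This section proves Theorem B. The strict relations force the Massey product of a bypass triangle to contain $0$, while exactness forces it to contain $1$.

### 6.1. Identities among bypass moves

Draw $v_1,v_2,v_3$ as the corners of a triangle with sides $e_i=v_iv_{i+1}$. A graph in this triangle containing the corners determines a dividing set on $H$, whose positive region is a neighborhood of the graph. The single side $e_i$ gives $\eta_i$. Write $\theta_i:\eta_i\to\eta_{i+1}$ for the basic moves. A *dot* is an isolated interior vertex.

Let $xyz$ be a triangle of vertices, oriented like $v_1v_2v_3$, whose interior misses the graph. Suppose $xy$ is an edge and $yz$ is not. Replacing $xy$ by $yz$ is a bypass move, written $(xyz)$. Its equator crosses $xy$ and runs to $z$.

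This move is trivial if $zx$ is an edge. It is also trivial if deleting $xy$ leaves $y$ in a tree containing neither $z$ nor a corner. Two such moves are disjoint if they delete different edges and their triangles have disjoint interiors.

Two families of moves are needed.

- For a dot $w$, the move $a_i=(v_iv_{i+1}w)$ deletes $e_i$ and a dot.
- For a leaf $w$ attached at $v_i$, the move $u_i=(wv_iv_{i+1})$ creates $e_i$ and a dot.

Dots are unlabelled, so these are well-defined isotopy classes on graphs made of sides and dots. Relation (2) gives $u_2u_3=u_3u_2$ and $a_2a_3=a_3a_2$. With relation (1), it also equates the last two entries in each row below.

| Initial graph | Two disjoint moves | In this order | In reverse order |
|---|---|---|---|
| $e_1$, and a leaf $w$ at $v_3$ | $(v_1v_2w),\ (wv_3v_1)$ | $\theta_2\theta_1$ | $a_1u_3$ |
| $e_1$, $e_3$, and a dot $w$ | $(v_1v_2w),\ (v_3v_1w)$ | $\theta_3a_1$ | $1\cdot a_3$ |
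| a path $v_1wv_2$ | $(wv_2v_3),\ (wv_1v_2)$ | $u_1\theta_1$ | $u_2\cdot1$ |
| a path $v_ixw$, and a dot $w'$ | $(wxv_{i+1}),\ (v_ixw')$ | $a_iu_i$ | $1\cdot1$ |

In the last row, $x$ lies on the side $e_i$, the dot $w'$ is nearer to $v_i$ than $w$ is, and the other two sides may be present. That row says $a_iu_i=1$ whenever a dot is already there.

For $i=2,3$, let $Z_i$ consist of $e_1$, $e_i$ and one dot. Put $\varphi=a_3u_2:Z_3\to Z_2$. Then
$$a_2\varphi=a_3a_2u_2=a_3,\qquad \varphi u_3=a_3u_3u_2=u_2.$$
Combining these with the table and a rotation of its first row gives
$$\theta_2\theta_1=a_1u_3,\qquad \theta_3\theta_2=a_2u_1,\qquad \theta_3a_1=a_2\varphi,\qquad u_1\theta_1=\varphi u_3. \tag{6.1}$$

### 6.2. A Massey product

**Proposition 6.1.** *In $Ho(\mathcal{K}o_+(D^2,6))$ there are maps $x:\eta_1\to\eta_3$ and $y:\eta_2\to\eta_1$ with*
$$1_{\eta_1}=\theta_3x+y\theta_1.$$

*Proof.* The object $Z_i$ is the third term in the triangle of the trivial move $(v_{i+1}wv_i)$ on $\eta_1$ with a leaf $w$ at $v_{i+1}$. So it is contractible. Choose $h_i$ with $dh_i=1_{Z_i}$.

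The kernel $I$ of $Q\to\text{Pre-}\mathcal{K}o_+$ is an acyclic ideal. Lift the maps in (6.1) to cycles in $Q$, using for the $\theta_i$ the lifts along which the coherent triangle is attached. The four identities then hold up to $ds_1,\ldots,ds_4$, with each $s_j\in I$. Thus
$$k=s_1+a_1h_3u_3,\qquad k'=s_2+a_2h_2u_1$$
are null-homotopies of $\theta_2\theta_1$ and $\theta_3\theta_2$. Expanding the differential gives
$$\theta_3k+k'\theta_1+d\big(s_3h_3u_3+a_2h_2s_4+a_2h_2\varphi h_3u_3\big)=\theta_3s_1+s_2\theta_1+s_3u_3+a_2s_4.$$
The right side lies in $I$, and the eight terms of its differential cancel in pairs. It is therefore a boundary, and so is $\theta_3k+k'\theta_1$.

By (2.1), the coherent triangle supplies null-homotopies $l,l'$ of the same two composites, with $\theta_3l+l'\theta_1$ homotopic to $1$. Take $x=k+l$ and $y=k'+l'$. ∎

*Proof of Theorem B.* By Lemma 4.4, such a functor would send $x$ and $y$ to zero. Then $[\eta_1]=0$, contradicting (4.1). ∎

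**Remark 6.2.** Theorems A and B together show that no equivalence between $\widetilde{\mathcal{K}o}_+$ and $\mathcal{K}o_+$ preserves dividing sets for this disk. So [Co, Conj. 3.18] fails. The two theorems are consistent because $\widetilde{\mathcal{K}o}_+$ has no relations among relations forcing the last cycle in the proof to bound.

The Morita equivalence asserted in [Co, §6.4] also fails for six marked points. It would give $\operatorname{Hom}(\eta_2,\eta_1)=0$ and, by exactness, $\operatorname{Hom}(\eta_1,\eta_3)=0$, while $\eta_1\neq0$. This contradicts Proposition 6.1.

## 7. Glossary of notation

| Symbol | Meaning |
|---|---|
| $H$, $\eta_i$ | the hexagon and its dividing sets, §3.1 |
| $[\gamma]$, $\mathcal D(S)$, $\Phi_\delta$ | module, derived category and gluing functor, §4.1 |
| $\Delta$, $[\theta]$ | basic triangle and bypass map, §4.3 |
| $\mathcal X$, $K_i$, $U_i$, $\gamma_T$ | space of dividing sets, slits, open cover and cut dividing set, §5.1 |
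| $M_i$, $c_{li}$ | the local system, §5.2 |
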